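\documentclass[10pt,a4paper,fleqn]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amsthm,amssymb,booktabs,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\Hh}{\mathcal H}
\newcommand{\Ag}{\mathcal R}

\title{Capacity Modification for Matching with Couples:\\
A Short Proof of the Tight Aggregate Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit near feasibility in the Hospitals/Residents problem with Couples.
Wu, Xu, and Bir\'o proved that stability can always be restored by adjusting
each hospital by at most two positions, with a net addition of zero or one
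position. We give a short proof that uses only Brouwer's fixed point theorem
and elementary linear algebra. Random cutoffs clear the market in expectation,
and one dimension count rounds the outcome. The proof does not need their
assumption that partners are matched or unmatched together. A market with two
hospitals, one couple, and five single doctors shows that the net addition
cannot always be avoided.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The organizer of a residency match often has some freedom in setting the number
of positions at each hospital. When all doctors apply alone, this freedom is
not needed for stability \citep{gale1962}. When couples apply jointly, the
announced capacities may admit no stable matching \citep{roth1984}, and it is
NP-hard to tell whether they do \citep{ronn1990}.

Small adjustments are nevertheless enough. \citet{nguyen2018} restore stability
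with a change of at most two positions per hospital and a net addition of
between zero and four. \citet[Theorem~4.2]{wu2026} lower the four to one when
no couple accepts the placement of only one partner, and they show that one is
best possible. Their proof starts from Scarf's lemma and a special ordering of
assignment columns. It takes a domination argument and two token counts from
\citet{nguyen2018}, and introduces a grouped constraint that requires a third
token count. It ends with case analyses for the remaining slack applicants and
for the three types of blocking coalition.

Our first contribution is a shorter proof of their theorem that relies on no
earlier result about matching. It has three steps. First, if each hospital
announces a cutoff and each single doctor or couple takes its best available
option, then the outcome is stable once capacities are set equal to demand.
Second, Brouwer's theorem gives random cutoffs at which expected demand equals
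the original capacities. Third, among the fractional matchings on the same
options that respect the desired bounds in a suitable sense, one of smallest
support is integral. The last step is a single comparison of equations with
unknowns. The aggregate constraint is never removed or replaced, and single
doctors and couples are treated alike.

Our second contribution follows from this uniform treatment. The bound of one
remains valid when a couple may accept a position for one partner only.
We also replace the nineteen capacity vectors examined in the tightness proof
of \citet{wu2026} by an argument with two cases.
Table~\ref{tab:bounds} compares the guarantees.

\begin{table}[ht]
\centering
\caption{Existence guarantees under arbitrary strict preferences}
\label{tab:bounds}
\small
\begin{tabular}{@{}ccll@{}}
\toprule
Change per hospital & Total change & Partially matched couples & Result\\
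\midrule
\([-2,2]\) & \([0,4]\) & Allowed & \citet[Theorem~1]{nguyen2018}\\
\([-2,2]\) & \([0,1]\) & Excluded & \citet[Theorem~4.2]{wu2026}\\
\([-2,2]\) & \([0,1]\) & Allowed & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\end{table}

Section~\ref{sec:related} identifies the sources of the ideas we use.
Section~\ref{sec:model} defines the market, Section~\ref{sec:results} states
the results, and Section~\ref{sec:conclusion} concludes.
Appendix~\ref{app:proofs} contains the complete proofs.

\section{Related work}
\label{sec:related}

Fractional stable matchings with couples are usually obtained from the lemma of
\citet{scarf1967}, as in \citet{biro2016} and \citet{nguyen2018}. We use
instead the description of stable matchings by market clearing cutoffs
developed by \citet{azevedo2016}. Fixed point arguments establish stability
despite complementarities in markets with a continuum of applicants
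\citep{azevedo2018,che2019}, and our fractional construction is a finite
counterpart of that idea. Smoothing demand by perturbing prices and then
rounding a fixed point appears in \citet{budish2011}. \citet{song2026} round an
equilibrium relaxation in a matching market with committee preferences. The
dummy doctors that fill vacancies come from \citet{nguyen2018}, and we add them
at the outset, as \citet{csaji2025} does for hypergraphs.

The rounding step belongs to the method of \citet{beck1981}, and its closest
predecessors are \citet{nguyen2018} and \citet{wu2026}. From the former we take
the threshold of four fractional entries per hospital, the resulting count of
equations, and the linear dependence that settles the case of equality.
\citet{cembrano2025} extend this count to allocations with group fairness
requirements. Our addition is to count the entries that place no doctor as
well, and to read total demand in two ways: from those entries, and from the
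hospitals that no longer need an equation. Whenever total demand cannot be held
fixed, one of the two readings confines it to an interval of length two.

Stronger conclusions are known on restricted domains. For sub-responsive and
sub-complete couples, \citet{csaji2023} find a stable matching in polynomial
time with a change of at most one position per hospital, and
\citet[Theorem~4.5]{wu2026} show in their model that additions suffice. We do
not revisit these results. For general preferences, \citet{csaji2026} shows
that finding a near feasible stable matching is PPAD-hard for every fixed
allowance per hospital.

\section{Matching markets with couples}
\label{sec:model}

An instance of the Hospitals/Residents problem with Couples (HRC) has a finite
set \(\Hh\) of hospitals, with nonnegative integer capacities
\(q=(q_h)_{h\in\Hh}\), and a finite set \(\Ag\) of \emph{agents}. An agent is
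a single doctor or a couple, and every doctor belongs to exactly one agent.

Agent \(r\) strictly ranks a set \(\Omega_r\) of acceptable \emph{options}.
We write every option as a pair with entries in \(\Hh\cup\{\bot\}\), where
\(\bot\) stands for no position. The option \((h,g)\) of a couple \((a,b)\)
sends \(a\) to \(h\) and \(b\) to \(g\). An option of a single doctor has the
form \((h,\bot)\) and sends her to \(h\). Every agent has the option
\((\bot,\bot)\) and ranks it last. The model of \citet{wu2026} is the special
case in which no option of a couple has exactly one entry \(\bot\).

The \emph{applicants} of hospital \(h\) are the doctors whom some option sends
to \(h\). The hospital ranks them by a strict order \(\succ_h\).
A \emph{matching} \(M\) selects one option for each agent, and \(M(h)\) is the
set of doctors it sends to \(h\). It is \emph{feasible} under \(q\) if
\(|M(h)|\leq q_h\) for all \(h\). Hospital \(h\) is \emph{closed} to an
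applicant \(i\) if \(|M(h)|=q_h\) and \(j\succ_h i\) for every \(j\in M(h)\).
Otherwise it is \emph{open} to \(i\). Thus, in a feasible matching, an open
hospital has a vacancy, holds \(i\) already, or holds a doctor ranked below
\(i\).

The next definition is a compact form of the BIS-stability of
\citet{biro2011}, which is the notion in \citet[Definition~3.1]{wu2026}.
Case S2 is worded so that it also covers options that place one partner only.

\begin{definition}
\label{def:stability}
Let \(M\) be feasible under \(q\), and let an agent prefer the option
\(\omega\) to its option in \(M\). Then \(\omega\) \emph{blocks} \(M\) in the
following cases.
\begin{enumerate}[label=\textnormal{(S\arabic*)},leftmargin=3.1em]
\item The agent is a single doctor, and the hospital in \(\omega\) is open to
her.
\item The agent is a couple, the entries of \(\omega\) differ, and each
hospital in \(\omega\) is open to the partner sent there.
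\item The agent is a couple \((a,b)\) and \(\omega=(h,h)\). With \(L\) denoting
the set of doctors in \(M(h)\) ranked below both \(a\) and \(b\), either
\[
 \bigl(q_h-|M(h)|\bigr)+|M(h)\cap\{a,b\}|+|L|\geq2,
\]
or some doctor in \(L\) has a partner in \(M(h)\).
\end{enumerate}
The matching is \emph{stable} under \(q\) if no option blocks it.
\end{definition}

In S3, at most one of \(a,b\) is in \(M(h)\). Hence \(h\) has a vacancy or
\(L\) is nonempty, and \(h\) is open to both partners. A feasible matching is
therefore stable whenever it has the following property:
\begin{equation}
\label{eq:closed}
\parbox{0.82\textwidth}{every option that an agent prefers to its own sends
some doctor to a hospital that is closed to her.}
\end{equation}
This is all we use about stability in proving the theorem.
Property~\eqref{eq:closed} is the condition called NV-stability by
\citet[Appendix~A]{wu2026}, the strongest of the four notions they compare.

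\section{Existence results}
\label{sec:results}

\subsection{The near feasibility guarantee}

For couples that are matched or unmatched together, the following statement is
Theorem~4.2 of \citet{wu2026}.

\begin{theorem}
\label{thm:main}
For every HRC instance there are nonnegative integer capacities \(q'\) and a
matching that is stable under \(q'\), such that
\[
 |q'_h-q_h|\leq2\quad\forall h\in\Hh,
 \qquad
 0\leq\sum_{h\in\Hh}(q'_h-q_h)\leq1.
\]
\end{theorem}

Appendix~\ref{app:main} proves the theorem and shows that the matching
satisfies \eqref{eq:closed}. The only result quoted there is the theorem of
\citet{brouwer1911}: a continuous map from a nonempty compact convex subset of
\(\mathbb R^n\) to itself has a fixed point.

\subsection{Tightness of the aggregate bound}

Total capacity cannot always be preserved \citep[Proposition~4.3]{wu2026}.
The case \(p=2\) below confirms this with one couple and five single doctors.

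\begin{proposition}
\label{prop:tight}
For every integer \(p\geq0\), some HRC instance with two hospitals, one couple,
and \(2p+1\) single doctors has no stable matching under any \(q'\) with
\[
 |q'_h-q_h|\leq p\quad\forall h\in\Hh,
 \qquad
 \sum_{h\in\Hh}q'_h=\sum_{h\in\Hh}q_h.
\]
The couple accepts no option that places only one partner.
\end{proposition}

The instance, described in Appendix~\ref{app:tight}, scales up the market that
\citet[Counterexample~4.1]{wu2026} use for \(p=1\).

\section{Conclusion}
\label{sec:conclusion}

A fixed point for cutoffs and one dimension count give the tight aggregate
bound for matching with couples. The bound depends on each option using at
most two positions, and not on all placements of an agent using the same
number. The argument does not decide whether a change of one position per
hospital always suffices, a question raised by \citet{nguyen2018}.

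\appendix

\section{Proofs}
\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{app:main}

For each hospital \(h\), add \(q_h\) \emph{dummy} single doctors who accept
only \(h\), and rank them in any order below its original applicants. From now
on, agents and matchings refer to this enlarged market unless stated otherwise.
Let \(n_h\) be the number of applicants of \(h\), dummies included.

\paragraph{Cutoffs and stability.}
A \emph{cutoff vector} is an integer vector \(c\) with \(0\leq c_h\leq n_h\).
Under \(c\), hospital \(h\) \emph{admits} its \(c_h\) best applicants. An
option is \emph{available} if every doctor it sends to a hospital is admitted
there. In particular, \((\bot,\bot)\) is always available. Let \(M_c\) give
each agent its best available option.

\begin{lemma}
\label{lem:cutoffs}
Deleting the dummies from \(M_c\) gives a matching of the original market that
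is stable under the capacities \(q'_h=|M_c(h)|\).
\end{lemma}

\begin{proof}
Feasibility is immediate. An option that an original agent prefers to its own
is unavailable, so it sends some original doctor \(i\) to a hospital \(h\) that
does not admit her. All doctors in \(M_c(h)\) are admitted and hence rank
strictly above \(i\). None of them is therefore a dummy. After the deletion,
\(h\) still holds these \(q'_h\) doctors and is closed to \(i\). This
is~\eqref{eq:closed}.
\end{proof}

\paragraph{The fractional construction.}
Let \(\Omega\) be the disjoint union of the sets \(\Omega_r\).
A \emph{fractional matching} is a vector \(x\in\mathbb R^\Omega_{\geq0}\) with
\(\sum_{\omega\in\Omega_r}x_\omega=1\) for every agent \(r\). Matchings are
identified with the integral ones. Let \(P(x)\) be the set of fractional
matchings whose support is contained in that of \(x\). For
\(S\subseteq\Hh\cup\{\bot\}\), let \(\omega(S)\in\{0,1,2\}\) count the entries
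of \(\omega\) that lie in \(S\), and define the \emph{load}
\[
 \ell_S(x)=\sum_{\omega\in\Omega}\omega(S)\,x_\omega .
\]
We omit braces when \(S\) has one element. For a matching \(M\), we have
\(\ell_h(M)=|M(h)|\).

\begin{lemma}
\label{lem:fixed-point}
There is a fractional matching \(\bar x\) such that \(\ell_h(\bar x)=q_h\) for
all \(h\in\Hh\) and every matching in \(P(\bar x)\) equals \(M_c\) for some
cutoff vector \(c\).
\end{lemma}

\begin{proof}
Given \(t\in\prod_h[0,n_h]\), draw a cutoff vector \(c\) by rounding each
\(t_h\) up with probability \(t_h-\lfloor t_h\rfloor\) and down otherwise,
independently across hospitals. Let \(x_\omega(t)\) be the probability that
\(M_c\) selects \(\omega\). The fractional matching \(x(t)\) is continuous in
\(t\), because each \(c\) has probability
\(\prod_h\max\{0,1-|t_h-c_h|\}\). Brouwer's theorem gives a fixed point \(t\)
of the map
\[
 t_h\longmapsto\text{the point of \([0,n_h]\) nearest to }
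 t_h+q_h-\ell_h(x(t))
 \qquad(h\in\Hh).
\]
Put \(\bar x=x(t)\). If \(\ell_h(\bar x)>q_h\), then \(t_h=0\), so \(h\) admits
nobody and has load zero. If \(\ell_h(\bar x)<q_h\), then \(t_h=n_h\), so
\(h\) always receives its \(q_h\) dummies. Both cases are contradictory, and
\(\ell_h(\bar x)=q_h\).

The rounding of \(t_h\) affects the admission of at most one doctor, namely the
applicant of rank \(\lfloor t_h\rfloor+1\), and so it affects at most one
agent. Different agents therefore choose independently. A matching in
\(P(\bar x)\) consists of choices that each have positive probability, so it
occurs as \(M_c\) with positive probability.
\end{proof}

\paragraph{The rounding.}
Let \(Q=\sum_{h\in\Hh}q_h\). Preferences play no part in this step.

\begin{lemma}
\label{lem:rounding}
If a fractional matching \(\bar x\) has \(\ell_h(\bar x)=q_h\) for all
\(h\in\Hh\), then \(P(\bar x)\) contains a matching \(x\) with
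\(|\ell_h(x)-q_h|\leq2\) for all \(h\in\Hh\) and \(Q\leq\ell_{\Hh}(x)\leq Q+1\).
\end{lemma}

\begin{proof}
Call a hospital \(h\) \emph{safe at \(x\)} if \(|\ell_h(y)-q_h|\leq2\) for
every \(y\in P(x)\). Choose \(x\in P(\bar x)\) with the smallest support
subject to
\begin{equation}
\label{eq:invariant}
 Q\leq\ell_{\Hh}(x)\leq Q+1,
 \qquad
 \ell_h(x)=q_h\ \text{ for every hospital \(h\) that is not safe at \(x\)}.
\end{equation}
The choice is possible because \(\bar x\) satisfies \eqref{eq:invariant}. It
suffices to show that \(x\) is integral. Suppose instead that
\(J=\{\omega:0<x_\omega<1\}\) is nonempty. Let \(V\) be the set of hospitals
that are safe at \(x\), and let \(U=\Hh\setminus V\).

Put \(m(S)=\sum_{\omega\in J}\omega(S)\). Every \(y\in P(x)\) agrees with \(x\)
outside \(J\). Hence, with the integer
\(k_S=\sum_{\omega\notin J}\omega(S)x_\omega\),
\begin{equation}
\label{eq:range}
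 k_S\leq\ell_S(y)\leq k_S+m(S)\qquad\forall y\in P(x),
\end{equation}
and both inequalities are strict at \(y=x\) unless \(m(S)=0\). It follows that
\(m(h)\geq4\) for all \(h\in U\). Otherwise the integer \(q_h=\ell_h(x)\) would
be within two of both bounds in \eqref{eq:range}, and \(h\) would be safe.

Let \(Z\) be the space of vectors \(d\in\mathbb R^\Omega\) that vanish outside
\(J\) and satisfy
\[
 \sum_{\omega\in\Omega_r}d_\omega=0\ \text{ for every agent \(r\) with an
 option in \(J\)},
 \qquad
 \ell_h(d)=0\ \text{ for every \(h\in U\)}.
\]
An agent with an option in \(J\) has at least two, so there are at most
\(|J|/2\) agent equations. There are at most \(m(U)/4\) hospital equations.
Since every option has two entries, \(m(U)+m(V)+m(\bot)=2|J|\). Therefore
\begin{equation}
\label{eq:dimension}
 \dim Z\geq|J|-\frac{|J|}{2}-\frac{m(U)}{4}=\frac{m(V)+m(\bot)}{4}.
\end{equation}
If the right side is zero, then the hospital equations add up to twice the sum
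of the agent equations, and this dependence makes the inequality strict. Thus
\(Z\neq\{0\}\) in every case.

Take any nonzero \(d\in Z\). The line \(x+\mathbb Rd\) meets \(P(x)\) in a
segment, and at each endpoint some coordinate in \(J\) vanishes. Both endpoints
satisfy the second condition in \eqref{eq:invariant}, because hospitals in
\(V\) remain safe and hospitals in \(U\) keep their loads. By the minimality of
the support, both violate the first condition. As \(x\) lies between them,
\begin{equation}
\label{eq:crossing}
 \ell_{\Hh}<Q\ \text{ at one endpoint},
 \qquad
 \ell_{\Hh}>Q+1\ \text{ at the other}.
\end{equation}
In particular, \(\ell_{\Hh}(d)\neq0\) for every nonzero \(d\in Z\), so
\(\dim Z=1\). By \eqref{eq:dimension}, either \(m(V)\leq2\) or
\(m(\bot)\leq2\). Along the segment, however,
\[
 \ell_{\Hh}=\sum_{h\in U}q_h+\ell_V=2|\Ag|-\ell_\bot .
\]
Applying \eqref{eq:range} to \(V\) or to \(\bot\) thus confines \(\ell_{\Hh}\)
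on the segment to an interval with integer ends and length at most two. By
\eqref{eq:crossing}, this interval contains \(Q-1\) and \(Q+2\), a
contradiction.
\end{proof}

\paragraph{Capacity changes.}
Take \(\bar x\) from Lemma~\ref{lem:fixed-point} and a matching
\(x\in P(\bar x)\) from Lemma~\ref{lem:rounding}. Then \(x=M_c\) for some
cutoff vector \(c\), and the capacities \(q'_h=\ell_h(x)=|M_c(h)|\) satisfy
both bounds in Theorem~\ref{thm:main}. By Lemma~\ref{lem:cutoffs}, deleting the
dummies leaves a matching that is stable under \(q'\).\qed

\subsection{Proof of Proposition~\ref{prop:tight}}
\label{app:tight}

Give each of two hospitals \(h_1,h_2\) capacity \(p+1\). The \(2p+1\) single
doctors accept both hospitals, and the couple \((a,b)\) accepts
\((h_1,h_2)\) and \((h_2,h_1)\). Both hospitals rank \(a\) first and \(b\)
last. The remaining comparisons are arbitrary. Under any permitted \(q'\),
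there are \(2p+2\) positions and each hospital has at least one. Consider a
matching that is feasible under \(q'\).

If the couple is matched, only \(2p\) positions remain, so some single doctor
is unmatched. She forms an S1 block with the hospital that holds \(b\).

If the couple is unmatched, at most \(2p+1\) positions are filled, so some
hospital \(g\) has a vacancy and is open to \(b\). The other hospital \(h\) has
positive capacity and ranks \(a\) first, so it is open to \(a\). Hence
\((h,g)\) is an S2 block.\qed

\begingroup
\footnotesize
\setlength{\bibsep}{2pt}
\endgroup

\end{document}
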